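\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prob}[lemma]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\MEMB}{\mathrm{MEMB}}
\newcommand{\SIGN}{\mathrm{SIGN}}

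\title[Random stabilizer groups and subgroup membership]{A deviation inequality for random stabilizer groups with applications to subgroup membership}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a deviation inequality for the average of a matrix-valued function over a random stabilizer group. It implies that a message of $c$ bits and $q$ qubits which predicts, with bounded error, the deterministic Pauli measurements of an $n$-qubit stabilizer state must satisfy $c\ge (n^2-q^2)/4-O(n)$. The leading term is sharp for $q=0$ and sharp within a factor of two for all $q$. As a consequence, the randomized one-way communication complexity of subgroup membership is $n^2/4+O(n)$ for the Pauli group. This proves the $\log^2|G|$ conjecture of Aaronson, Le Gall, Russell and Tani, and the quadratic bound persists when $(1-\delta)n$ qubits are sent for free. Further applications concern symmetric groups, the classical simulation of quantum messages and the memory needed to simulate Clifford circuits.
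\end{abstract}

\maketitle

\section*{Introduction}

A subgroup $H$ of a finite group $G$ can be described by a list of generators, which takes $O(\log^2|G|)$ bits. If the recipient only wants to test whether one given element lies in $H$, then $O(\log|G|)$ qubits are enough: following Watrous \cite{Wat}, one sends the uniform superposition over $H$. Write $\MEMB_G$ for this one-way communication problem, and $R^1$, $Q^1$ for the randomized and quantum one-way complexities with error $1/3$. Aaronson, Le Gall, Russell and Tani \cite{ALRT} found short classical messages for normal subgroups and for groups with small irreducible representations. They conjectured that nevertheless
\begin{equation}\label{conj}
 R^1(\MEMB_G)=\Omega(\log^2|G|)
\end{equation}
for some family of groups, and they named the symmetric groups as candidates for a gap between $R^1$ and $Q^1$.

Our goal is to prove \eqref{conj} for the Pauli groups with the exact leading constant, and to determine how many bits are needed to replace each qubit of the quantum message. We begin with the notation. Let $\Pc$ be the set of the $2\cdot4^n$ matrices $\pm P_1\otimes\cdots\otimes P_n$, where each $P_j$ is one of the Pauli matrices $I,X,Y,Z$. These are self-adjoint unitaries, and any two of them commute or anticommute. A \emph{stabilizer group} is a group contained in $\Pc$ which does not contain $-1$. It is elementary abelian, and the maximal ones have order $2^n$. A maximal stabilizer group fixes a unique pure state, called a stabilizer state. The set $\Stab_n$ of maximal stabilizer groups satisfies
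\begin{equation}\label{count}
 |\Stab_n|=2^n\prod_{j=1}^n(2^j+1)\ge 2^{n^2/2};
\end{equation}
see \cite{AG}. Let $0\le q\le n$ be an integer. By a \emph{decoder} we mean a map $s:\Pc\to M_{2^q}(\C)$ with $\|s(g)\|\le1$ and $s(-g)=-s(g)$ for all $g$. Its average over $S\in\Stab_n$ is
\[
 s[S]=2^{-n}\sum_{g\in S}s(g).
\]
We write $\log$ for the logarithm to base $2$. The letter $C$ stands for a universal constant, not necessarily the same at each occurrence. For $0<\eps\le1$ put
\[
 \Lambda(\eps)=n\log(2/\eps)+q/\eps^2 .
\]

\begin{theorem}\label{dev}
Let $S$ be uniformly distributed in $\Stab_n$. For every decoder $s$ and every $0<\eps\le1$,
\[
 \Prob\big(\|s[S]\|\ge\eps\big)\le 2^{-(n^2-q^2)/4+C\Lambda(\eps)}.
\]
\end{theorem}

To pass to communication, consider the problem $\SIGN_n$. Alice holds $S\in\Stab_n$, Bob holds $g\in S\cup(-S)$, and Bob must say which of the two sets contains $g$. In other words, he must predict a Pauli measurement whose outcome on Alice's state is certain. In a \emph{$(c,q)$-protocol} Alice sends $c$ bits and $q$ qubits. The players may share randomness, but not entanglement. The protocol has \emph{bias} $\eps$ if it is correct with probability at least $(1+\eps)/2$ on a uniformly random input.

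\begin{theorem}\label{trade}
Every $(c,q)$-protocol for $\SIGN_n$ with bias $\eps$ satisfies
\[
 c\ge \frac{n^2-q^2}{4}-C\Lambda(\eps).
\]
Conversely, there is a $(c,q)$-protocol without error such that
\[
 c\le\frac{(n-q)(n+3q)}{4}+5n.
\]
\end{theorem}

Thus for error $1/3$ the optimal number of bits is $\Theta(n(n-q))$ as soon as $n-q\ge C$. Each qubit which is saved costs on the order of $n$ bits. For $q=0$ there is a sharp threshold: $n^2/4+5n$ bits give the answer with certainty, while $(1/4-\delta)n^2$ bits give bias at most $2^{1-\delta n/C}$.

Let $G_n=\Pc\cup i\Pc$ be the Pauli group, which has order $4^{n+1}$.

\begin{cor}\label{pauli}
We have
\[
 R^1(\MEMB_{G_n})=\frac{n^2}{4}+O(n)=\Big(\frac1{16}+o(1)\Big)\log^2|G_n|.
\]
If Alice may also send $q\le n-C$ qubits, the optimal number of bits is $\Theta(n(n-q))$.
\end{cor}

Let us describe the closest earlier work. Miltersen, Nisan, Safra and Wigderson \cite{MNSW} proved a quadratic bound for membership in $\F_2^r$ when false positives are forbidden. It fails for two-sided error. The existence of a quadratic gap between $R^1$ and $Q^1$ for a total function is a recent theorem of Gavinsky \cite{Gav}. His function has $d^2+2d$ input bits and is defined by linear algebra over $\F_2$. Its quantum complexity is $O(d)$, even with simultaneous messages, and its randomized one-way complexity is $\Omega(d^2)$. Anselm, Ding, Gilboa and Grewal \cite[Appendix A]{ADGG} proved a bounded-error $\Omega(n^2)$ one-way bound for a relation in which Bob must output a possible result of measuring a stabilizer state. Earlier, Karanjai, Wallman and Bartlett \cite{KWB} derived from contextuality a quadratic memory bound for the exact simulation of sequences of Pauli measurements. Subgroup membership was also used in \cite{AKLN} to separate one-way communication with and without entanglement.

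The order of magnitude $n^2$ in our case $q=0$ is therefore close to the results of \cite{Gav,ADGG}, and we do not claim the quadratic separation itself. The new points are the leading constant, the threshold behavior and, above all, the bound for $q>0$. The bound for $q>0$ does not follow by simulating the qubits classically. The general simulation costs a large multiple of $n$ bits per qubit, so it gives nothing once $q$ exceeds a small fraction of $n$.

Our proof reveals the elements of $S$ one at a time and averages the decoder over the group which they generate. As long as the $L_2$ norm of the average decays at the rate given by pairwise independence, there are few choices for the next element. When the decay slows down, the decoder is nearly periodic along $S$, and we replace it by its convolution square. Anticommutation forces the square to have small $L_2$ norm. Schematically,
\[
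 \text{slow decay}\ \Rightarrow\ \text{periodicity}
 \ \xRightarrow{\text{anticommutation}}\ \text{small norm}
 \ \xRightarrow{\text{entropy}}\ \text{few groups}.
\]
The last step uses the Golden--Thompson inequality along the filtration, and it charges for the dimension $2^q$ only once. Besides Corollary \ref{pauli}, we obtain the following results.
\begin{itemize}
\item For the symmetric group on $N$ letters, $R^1(\MEMB_{\Sym(N)})=\Theta(N^2)$, whereas $Q^1=O(N\log N)$.
\item Aaronson \cite{Aar} proved $R^1(f)=O(M\,Q^1(f))$, where $M$ is the length of Bob's input. This is attained by total functions, with $Q^1(f)$ of any prescribed order between $M$ and $2^{\Omega(M)}$.
\item A one-pass bounded-error simulation of $n$-qubit Clifford circuits with $q$ qubits of memory needs $(n^2-q^2)/4-O(n)$ further bits.
\end{itemize}

Section 1 contains the entropy estimate, and Section 2 treats averages and convolution squares of decoders. Theorems \ref{dev} and \ref{trade} are proved in Section 3. We turn to subgroup membership in Section 4 and to the two simulation problems in Section 5.

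\section{A counting inequality for adapted operators}

For density matrices we write $H(\rho)=-\Tr\rho\ln\rho$ and $D(\rho\|\sigma)=\Tr\rho(\ln\rho-\ln\sigma)$. Recall that $D\ge0$, and that $0\le H\le\ln d$ on $\C^d$. The Euclidean norm of a vector is denoted by $|\cdot|$. We need the following classical result \cite{Gol,Tho}.

\begin{lemma}[Golden--Thompson]\label{gt}
For self-adjoint matrices $a$ and $b$ we have $\Tr e^{a+b}\le\Tr(e^ae^b)$.
\end{lemma}

The next estimate is a standard consequence.

\begin{lemma}\label{test}
Let $\rho,\sigma$ be density matrices such that the support of $\rho$ is contained in that of $\sigma$. If $0\le E\le1$ and $\Tr(\rho E)\ge p>0$, then $w=\Tr(\sigma E)$ is positive and
\[
 \ln\frac1w\le \frac1pD(\rho\|\sigma)+\ln\frac ep .
\]
\end{lemma}

\begin{proof}
After compressing to the support of $\sigma$ we may assume that $\sigma$ is invertible. Then $w>0$. Let $\lambda\ge0$, and let $\gamma$ be the density matrix proportional to $\exp(\ln\sigma+\lambda E)$. From $D(\rho\|\gamma)\ge0$, Lemma \ref{gt} and $e^{\lambda E}\le1+(e^\lambda-1)E$ we get
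\[
 \lambda p\le D(\rho\|\sigma)+\ln\Tr(\sigma e^{\lambda E})
 \le D(\rho\|\sigma)+(e^\lambda-1)w .
\]
The choice $e^\lambda=1+p/w$ gives $p\ln(p/w)\le D(\rho\|\sigma)+p$.
\end{proof}

We now iterate along the prefixes of a word. The telescoping of von Neumann entropies in the proof is the device used by Nayak \cite{Nay} for random access codes. We write $\omega_{\le t}$ for the prefix of length $t$ of a word $\omega$.

\begin{prop}\label{tree}
Let $\Tc$ be a set of words of length $m$ over a finite alphabet. For each word $v$ of length less than $m$ and each letter $x$, let $0\le E(v,x)\le1$ be an operator on $\C^d$. Let $p,z_0,\dots,z_{m-1}>0$ and $B\ge0$. Suppose that for every $\omega\in\Tc$ there is a unit vector $\psi_\omega$ such that
\begin{enumerate}
\item[i)] $\langle\psi_\omega,E(\omega_{\le t},\omega_{t+1})\psi_\omega\rangle\ge p$ for $0\le t<m$;
\item[ii)] $\sum_{t<m}z_t^{-1}\sum_x\langle\psi_\omega,E(\omega_{\le t},x)\psi_\omega\rangle\le B$.
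\end{enumerate}
Then
\[
 |\Tc|\le d^{1/p}\,e^B\prod_{t<m}\frac{z_t}{p}.
\]
\end{prop}

\begin{proof}
Assume that $\Tc$ is nonempty, and let $\omega$ be uniform in $\Tc$. For a prefix $v$ of length $t$ which occurs, put
\[
 \sigma_v=\E[\psi_\omega\psi_\omega^*\mid\omega_{\le t}=v].
\]
If $t<m$, let $\pi_v$ be the conditional law of $\omega_{t+1}$, and put
\[
 w_v(x)=\Tr(\sigma_vE(v,x)),\qquad w_v=\sum_xw_v(x).
\]
Since $\sigma_v=\sum_x\pi_v(x)\sigma_{vx}$, we have
\[
 \sum_x\pi_v(x)D(\sigma_{vx}\|\sigma_v)
 =H(\sigma_v)-\sum_x\pi_v(x)H(\sigma_{vx})=:\chi_v .
\]
If $\pi_v(x)>0$, then i) gives $\Tr(\sigma_{vx}E(v,x))\ge p$, so Lemma \ref{test} applies to $\sigma_{vx}$ and $\sigma_v$. By Gibbs' inequality, the Shannon entropy of $\pi_v$ is therefore at most
\[
 \sum_x\pi_v(x)\ln\frac{w_v}{w_v(x)}
 \le\ln\frac{ew_v}{p}+\frac{\chi_v}{p}
 \le\ln\frac{z_t}{p}+\frac{w_v}{z_t}+\frac{\chi_v}{p}.
\]
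Average over $v$ and sum over $t$. By the chain rule the Shannon entropies add up to $\ln|\Tc|$. By ii) the terms $w_v/z_t$ contribute at most $B$. The terms $\chi_v$ telescope, and their total is at most $H(\sigma_\emptyset)\le\ln d$.
\end{proof}

\section{Averages and convolution squares of decoders}

For a decoder $s$ and a unit vector $\psi\in\C^{2^q}$ we define the \emph{energy}
\[
 N(s,\psi)=\sum_{g\in\Pc}|s(g)\psi|^2 .
\]

\subsection{Averages over random subgroups}
Let $W$ be a stabilizer group, and let $W'$ be the set of elements of $\Pc$ which commute with all of $W$. Put
\[
 s_W(g)=\frac1{|W|}\sum_{w\in W}s(wg)\quad\text{for }g\in W',
 \qquad s_W(g)=0\quad\text{for }g\notin W'.
\]
Then $s_W$ is a decoder, and $s_W[S]=s[S]$ whenever $W\subset S\in\Stab_n$.

Fix now $s$, $\psi$ and $S\in\Stab_n$. For $g\in\Pc$ let $S_g=\{w\in S:wg=gw\}$. By maximality, $S_g=S$ if $g\in\pm S$, and $S_g$ has index two in $S$ otherwise. For $w\in S_g$ we have $wg\in\Pc$ and $S_{wg}=S_g$. Hence the sets $S_gg$ form a partition of $\Pc$. We call them \emph{cells}. Two of the cells are $S$ and $-S$. Let $\mu(g)$ be the mean of $s(\cdot)\psi$ over the cell of $g$. In particular $\mu(g)=s[S]\psi$ for $g\in S$.

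Let $W$ be a subgroup of $S$. Then $g\in W'$ if and only if $W\subset S_g$, so $W'$ is a union of cells. On each of these cells the mean of $s_W(\cdot)\psi$ is again $\mu$. Consequently
\begin{equation}\label{pyth}
 N(s_W,\psi)=A(W)+R(W),
\end{equation}
where
\[
 A(W)=\sum_{g\in W'}|\mu(g)|^2,\qquad
 R(W)=\sum_{g\in W'}|s_W(g)\psi-\mu(g)|^2 .
\]
Note that $A(W)$ and $R(W)$ depend on $S$ and $\psi$, while the decoder $s_W$ does not.

\begin{lemma}\label{mom}
Let $g_1,g_2,\dots$ be independent and uniform in $S$, and let $W_t$ be the group generated by $g_1,\dots,g_t$. For $0\le t\le n$,
\begin{align}
 \E\,|s_{W_t}(g_{t+1})\psi-s[S]\psi|^2&\le2^{-t},\label{m1}\\
 \E\,R(W_t)&\le4^{n-t+1},\label{m2}\\
 \E\,N(s_{W_t},\psi)&\le2^{n+1}+2^{-t}N(s,\psi).\label{m3}
\end{align}
\end{lemma}

\begin{proof}
Fix a cell $\Oc=Tg_0$, where $T=S_{g_0}$. The event $\Oc\subset W_t'$ means that $g_1,\dots,g_t\in T$. It has probability $1$ if $\Oc=\pm S$, and $2^{-t}$ otherwise. Conditionally on this event, $g_1,\dots,g_t$ are independent and uniform in $T$.

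Let $g$ be uniform in $\Oc$ and independent of them. The $2^t$ elements
\[
 g_1^{x_1}\cdots g_t^{x_t}g,\qquad x\in\F_2^t,
\]
are uniform in $\Oc$ and pairwise independent. Indeed, each of them is independent of $(g_1,\dots,g_t)$, and the quotient of two of them is a nonempty product of the $g_j$, hence uniform in $T$. The average of $s$ over these $2^t$ elements is $s_{W_t}(g)$. Since $|s(\cdot)\psi|\le1$, it follows that
\[
 \E\big[\,|s_{W_t}(g)\psi-\mu(g)|^2\ \big|\ \Oc\subset W_t'\,\big]\le2^{-t}.
\]
The case $\Oc=S$ is \eqref{m1}. Summing over all cells gives
\[
 \E\,R(W_t)\le2^{-t}\cdot2^{n+1}+4^{-t}\cdot2\cdot4^n\le4^{n-t+1}.
\]
Finally, convexity gives $\sum_{g\in\Oc}|s_{W_t}(g)\psi|^2\le\sum_{g\in\Oc}|s(g)\psi|^2$, and the left side vanishes unless $\Oc\subset W_t'$. This proves \eqref{m3}.
\end{proof}

\subsection{The convolution square}
Let $f$ be a decoder and put $\Delta=\sum_{g\in\Pc}f(g)^*f(g)$. Let $\Delta^{-1/2}$ be the inverse square root on the support of $\Delta$, extended by zero. Define
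\[
 u(g)=f(g)\Delta^{-1/2},\qquad
 f^\#(h)=\sum_{g\in\Pc:\ gh=hg}u(g)^*u(hg)\qquad(h\in\Pc).
\]
The next lemma is the place where we use that noncommuting elements of $\Pc$ anticommute. It is in the spirit of the bounds for quasirandom groups \cite{Gow} and for approximate representations of small dimension \cite{MR}.

\begin{lemma}\label{square}
The map $f^\#$ is a decoder, and $N(f^\#,\varphi)\le2^{n+q+1}$ for every unit vector $\varphi$.
\end{lemma}

\begin{proof}
We have $\sum_gu(g)^*u(g)\le1$. Hence $\|f^\#(h)\|\le1$ by the Cauchy--Schwarz inequality. Since $u$ is odd, so is $f^\#$.

Let $\tau$ be the normalized trace on $M_{2^n}(\C)$, and let $g^{\mathsf T}$ be the transpose of $g$. Consider
\[
 T_+=\sum_{g\in\Pc}u(g)\otimes g,\qquad
 T_-=\sum_{g\in\Pc}u(g)\otimes g^{\mathsf T},\qquad
 K_\pm=T_\pm^*T_\pm\ge0 .
\]
For $h\in\Pc$ define the self-adjoint matrices
\begin{align*}
 k_+(h)&=(\id\otimes\tau)\big((1\otimes h)K_+\big)
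   =\sum_{g,g'}u(g)^*u(g')\,\tau(hgg'),\\
 k_-(h)&=(\id\otimes\tau)\big((1\otimes h^{\mathsf T})K_-\big)
   =\sum_{g,g'}u(g)^*u(g')\,\tau(ghg').
\end{align*}
In $k_+(h)+k_-(h)$ the terms with $gh=-hg$ cancel. If $gh=hg$, then $\tau(hgg')$ equals $\pm1$ for $g'=\pm hg$ and vanishes for all other $g'$. As $u$ is odd, we obtain
\begin{equation}\label{sum}
 k_+(h)+k_-(h)=4f^\#(h).
\end{equation}
In the same way $k_\pm(1)=2\sum_gu(g)^*u(g)\le2$. Therefore
\[
 \|K_\pm\|\le\Tr K_\pm=2^n\Tr k_\pm(1)\le2^{n+q+1}.
\]
Choosing one element from each pair $\pm h$ gives an orthonormal basis of $M_{2^n}(\C)$ with respect to $\tau$. The transposes form another one. Parseval's identity and $K_\pm^2\le\|K_\pm\|K_\pm$ yield
\[
 \frac12\sum_{h\in\Pc}k_\pm(h)^2=(\id\otimes\tau)(K_\pm^2)
 \le\|K_\pm\|\,k_\pm(1)\le2^{n+q+2}.
\]
By \eqref{sum}, $f^\#(h)$ is self-adjoint and $f^\#(h)^2\le(k_+(h)^2+k_-(h)^2)/8$. Summing over $h$ gives $\sum_hf^\#(h)^2\le2^{n+q+1}$.
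\end{proof}

The square is useful when the first term in \eqref{pyth} dominates.

\begin{lemma}\label{period}
Let $s,\psi,S$ and $W\subset S$ be as in \eqref{pyth}. Suppose that $s[S]\psi\ne0$ and $A(W)\ge R(W)$. Then $\|(s_W)^\#[S]\|\ge1/4$.
\end{lemma}

\begin{proof}
Put $f=s_W$ and $N=N(f,\psi)=\langle\psi,\Delta\psi\rangle$. We have $N\ge|\mu(1)|^2>0$, so $\varphi=N^{-1/2}\Delta^{1/2}\psi$ is a unit vector. Every $f(g)$ vanishes on the kernel of $\Delta$. Hence $u(g)\varphi=N^{-1/2}f(g)\psi$, and
\begin{align*}
 N\langle\varphi,f^\#[S]\varphi\rangle
 &=\frac1{|S|}\sum_{g\in W'}\sum_{h\in S_g}\langle f(g)\psi,f(hg)\psi\rangle\\
 &=\sum_{g\in W'}\frac{|S_g|}{|S|}\langle f(g)\psi,\mu(g)\rangle
 =\sum_{g\in W'}\frac{|S_g|}{|S|}|\mu(g)|^2\ge\frac{A(W)}2 .
\end{align*}
For the last equality we summed over each cell, on which $S_g$ and $\mu$ are constant. By \eqref{pyth} we have $N\le2A(W)$, and the assertion follows.
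\end{proof}

\section{The deviation inequality and the bit--qubit trade-off}

\subsection{The deviation inequality}
Let $s$ be a decoder, let $0<\eps\le1$, and put $\ell=\lceil\log(80/\eps^2)\rceil$. Let $0\le m\le n$ and $z_0,\dots,z_{m-1}\ge1$. Consider a sequence $(g_1,\dots,g_m)\in\Pc^m$ which generates a stabilizer group, and write $W_t$ for the group generated by its first $t$ terms. We call the sequence \emph{admissible} for $(s,\eps,z)$ if there is a unit vector $\psi$ such that
\begin{gather}
 |s_{W_t}(g_{t+1})\psi|\ge\eps/2\qquad\text{for }\ell\le t<m,\label{a1}\\
 \sum_{t<m}z_t^{-1}N(s_{W_t},\psi)\le10n.\label{a2}
\end{gather}

\begin{lemma}\label{adm}
\begin{enumerate}
\item The number of admissible sequences of length $m$ is at most $2^{C\Lambda(\eps)}\prod_{t<m}z_t$.
\item Let $\psi$ be a unit vector with $|s[S]\psi|\ge\eps$. If $g_1,\dots,g_n$ are independent and uniform in $S$, then \eqref{a1} holds for $m=n$ with probability at least $9/10$.
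\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are at most $2^{(2n+1)\ell}\le2^{C\Lambda(\eps)}$ choices for the first $\min(\ell,m)$ terms. This settles the case $m\le\ell$. If $m>\ell$, fix these terms and apply Proposition \ref{tree} to the remaining ones, with alphabet $\Pc$ and
\[
 d=2^q,\qquad p=\eps^2/4,\qquad B=10n,\qquad E(v,g)=s_W(g)^*s_W(g).
\]
Here $W$ is generated by $v$ and the fixed terms, and we put $E(v,g)=0$ if $W$ is not a stabilizer group. Conditions i) and ii) follow from \eqref{a1} and \eqref{a2}. Since $z_t\ge1$, the number of continuations is at most
\[
 2^{4q/\eps^2}e^{10n}(4/\eps^2)^n\prod_{t<m}z_t .
\]

(2) By \eqref{m1} and Chebyshev's inequality, the probability of failure is at most $\sum_{t\ge\ell}4\eps^{-2}2^{-t}\le1/10$.
\end{proof}

We first count the groups on which a decoder of small energy has a large average. For a decoder $f$, let $\Gc(f,\eps)$ be the set of all $S\in\Stab_n$ for which there is a unit vector $\psi$ with
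\[
 |f[S]\psi|\ge\eps\qquad\text{and}\qquad N(f,\psi)\le160\cdot2^{n+q}.
\]

\begin{prop}\label{small}
We have $|\Gc(f,\eps)|\le2^{q^2/2+C\Lambda(\eps)}$.
\end{prop}

\begin{proof}
Put $z_t=162\cdot2^{n+\max(q-t,0)}$. Let $S\in\Gc(f,\eps)$ with vector $\psi$, and choose $g_1,\dots,g_n$ independently and uniformly in $S$. By \eqref{m3} we have $\E\,N(f_{W_t},\psi)\le z_t$. Markov's inequality shows that \eqref{a2} holds for $f$ with probability at least $9/10$. So does \eqref{a1}, by Lemma \ref{adm}(2). Moreover, the $g_j$ generate $S$ with probability $\prod_{j=1}^n(1-2^{-j})>1/4$.

Hence at least $2^{n^2}/20$ sequences of length $n$ generate $S$ and are admissible for $(f,\eps,z)$. Different groups give different sequences. By Lemma \ref{adm}(1),
\[
 \frac{2^{n^2}}{20}\,|\Gc(f,\eps)|\le2^{C\Lambda(\eps)}\,162^n\,2^{n^2+q(q+1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dev}]
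Let $\Fc=\{S\in\Stab_n:\|s[S]\|\ge\eps\}$. Put
\[
 r=\lfloor(n-q)/2\rfloor,\qquad z_t=2\cdot4^{n-t+1}.
\]
For $0\le m\le r$, let $\Ac_m$ be the set of sequences of length $m$ which are admissible for $(s,\eps,z)$. Lemma \ref{adm}(1) gives
\begin{equation}\label{am}
 |\Ac_m|\le2^{2nm-m^2+C\Lambda(\eps)}.
\end{equation}
If $v\in\Ac_m$ generates $W$, put
\[
 \Gc_v=\Gc(s_W,\eps)\cup\Gc\big((s_W)^\#,1/4\big).
\]
Since $\Lambda(1/4)\le19n\le19\Lambda(\eps)$, Proposition \ref{small} gives
\begin{equation}\label{gv}
 |\Gc_v|\le2^{q^2/2+C\Lambda(\eps)}.
\end{equation}

Fix $S\in\Fc$ and a unit vector $\psi$ with $|s[S]\psi|\ge\eps$. Choose $g_1,\dots,g_n$ independently and uniformly in $S$. By Lemma \ref{adm}(2), \eqref{m2} and Markov's inequality, with probability at least $7/10$ we have \eqref{a1} for $m=n$ together with
\begin{equation}\label{event}
 \sum_{t<r}\frac{R(W_t)}{4^{n-t+1}}\le10n,\qquad R(W_r)\le10\cdot4^{n-r+1}.
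\end{equation}
Suppose that this event occurs. Let $m$ be the first $t\le r$ with $A(W_t)\ge R(W_t)$, and let $m=r$ if there is no such $t$. We claim that $v=(g_1,\dots,g_m)$ belongs to $\Ac_m$ and that $S\in\Gc_v$.

For $t<m$, \eqref{pyth} gives $N(s_{W_t},\psi)\le2R(W_t)$. Thus \eqref{a2} follows from \eqref{event}, and $v\in\Ac_m$. If $A(W_m)\ge R(W_m)$, then Lemmas \ref{square} and \ref{period} show that $S\in\Gc((s_{W_m})^\#,1/4)$. Otherwise $m=r$. Since $2(n-r)\le n+q+1$, we then have
\[
 N(s_{W_r},\psi)\le2R(W_r)\le80\cdot4^{n-r}\le160\cdot2^{n+q}.
\]
As $s_{W_r}[S]=s[S]$, this gives $S\in\Gc(s_{W_r},\eps)$. The claim is proved.

The first $m$ samples equal a given sequence with probability at most $2^{-nm}$. Hence, for every $S\in\Fc$,
\[
 \frac7{10}\le\sum_{m=0}^r2^{-nm}\,\big|\{v\in\Ac_m:S\in\Gc_v\}\big| .
\]
We sum over $S$ and use \eqref{am} and \eqref{gv} to obtain
\[
 |\Fc|\le\sum_{m=0}^r2^{m(n-m)+q^2/2+C\Lambda(\eps)}.
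\]
For $m\le(n-q)/2$ we have $m(n-m)\le(n^2-q^2)/4$. Therefore
\[
 |\Fc|\le2^{(n^2+q^2)/4+C\Lambda(\eps)},
\]
and the theorem follows from \eqref{count}.
\end{proof}

\subsection{The trade-off between bits and qubits}
For the upper bound we use graph states. A graph on $k$ vertices with adjacency matrix $\Gamma$ defines the quadratic form $\theta(v)=\sum_{i<j}\Gamma_{ij}v_iv_j$ on $\F_2^k$ and the state
\[
 \xi_\Gamma=2^{-k/2}\sum_{v\in\F_2^k}(-1)^{\theta(v)}e_v .
\]
Clifford unitaries are those which normalize the Pauli group. Every stabilizer state is carried to a graph state by a tensor product of one-qubit Clifford unitaries \cite{VDD}, and there are $24$ one-qubit Clifford unitaries up to phase. Our protocol reduces to bipartite graphs. The fact that their signs obey one fixed rule also underlies the Wigner function for CSS states of Delfosse, Allard Guerin, Bian and Raussendorf \cite{DABR}.

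\begin{proof}[Proof of Theorem \ref{trade}]
We start with the lower bound. The success probability is affine in the law of the shared randomness and in each of Alice's messages. So we may assume that there is no shared randomness, and that on input $S$ Alice sends a string $x(S)\in\{0,1\}^c$ and a unit vector $\psi_S$.

Bob answers $+1$ for $g\in S$ and $-1$ for $g\in-S$. His measurement is described by a self-adjoint contraction $b_x(g)$, and his expected answer on the state $\psi$ is $\langle\psi,b_x(g)\psi\rangle$. Each map $s_x(g)=\frac12(b_x(g)-b_x(-g))$ is a decoder, and
\[
 \eps\le\E\,\langle\psi_S,s_{x(S)}[S]\psi_S\rangle
 \le\frac\eps2+\sum_{x\in\{0,1\}^c}\Prob\big(\|s_x[S]\|\ge\eps/2\big).
\]
Since $\Lambda(\eps/2)\le4\Lambda(\eps)$, Theorem \ref{dev} gives the lower bound.

For the upper bound, split the qubits into fixed sets $I_1,I_2,J$, where $|J|=q$ and the sizes of $I_1$ and $I_2$ differ by at most one. Put $I=I_1\cup I_2$. Alice uses $5n$ bits to name local Clifford unitaries which turn her state into a graph state. She then sends all entries of the adjacency matrix, except those between $I_1$ and $I_2$ and those inside $J$. Their number is
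\[
 \binom n2-\binom q2-\Big\lfloor\frac{(n-q)^2}{4}\Big\rfloor\le\frac{(n-q)(n+3q)}4 .
\]
Controlled-$Z$ gates remove the transmitted edges. Both players now know a Clifford unitary $U$ which maps Alice's state to $\xi_\Gamma\otimes\xi'$. Here $\Gamma$ is a bipartite graph with parts $I_1$ and $I_2$, and $\xi'$ is a state on $J$. Alice sends $\xi'$ as her $q$ qubits.

Bob must find the eigenvalue of $UgU^*$ on $\xi_\Gamma\otimes\xi'$. Since the operator and the state are both tensor products, each factor of the state is an eigenvector of the corresponding factor of the operator. The factor on $I$ is proportional to $Z^yX^h$ for some $y,h\in\F_2^I$ known to Bob, where $X^he_v=e_{v+h}$ and $Z^ye_v=(-1)^{y\cdot v}e_v$. We have
\[
 Z^yX^h\xi_\Gamma=(-1)^{\theta(h)}Z^{y+\Gamma h}\xi_\Gamma ,
\]
and $Z^w\xi_\Gamma$ is orthogonal to $\xi_\Gamma$ for $w\ne0$. Hence $y=\Gamma h$, and the eigenvalue of $Z^yX^h$ is $(-1)^{\theta(h)}$. Because $\Gamma$ is bipartite,
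\[
 \theta(h)=\sum_{i\in I_1}h_i(\Gamma h)_i=\sum_{i\in I_1}h_iy_i ,
\]
which Bob can compute without knowing $\Gamma$. He writes $UgU^*=Z^yX^h\otimes g'$, measures $g'$ on $\xi'$, and multiplies the two signs.
\end{proof}

The leading terms in Theorem \ref{trade} differ by the factor $(n+3q)/(n+q)\le2$. We have not determined the exact constant when $q$ is proportional to $n$. Since Alice may also leave her qubits unused, the natural question is the following.

\begin{prob}
Is the optimal number of bits in a $(c,q)$-protocol for $\SIGN_n$ with error $1/3$ equal to $\frac14\min\{n^2,(n-q)(n+3q)\}+o(n^2)$?
\end{prob}

\section{Application to subgroup membership}

In $\MEMB_G$ Alice holds an arbitrary subgroup $H$ of $G$, and Bob holds an arbitrary element $g\in G$. The lower bounds below allow shared randomness. The upper bounds do not use it.

\subsection{The Pauli groups}

\begin{proof}[Proof of Corollary \ref{pauli}]
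The problem $\SIGN_n$ is a restriction of $\MEMB_{G_n}$. Theorem \ref{trade} with $\eps=1/3$ therefore gives
\[
 c\ge\frac{n^2-q^2}{4}-Cn\ge\frac{n(n-q)}4-Cn .
\]

For the upper bound, note that $G_n/\{\pm1\}\cong\F_2^{2n+1}$. Alice sends two independent random linear functionals which vanish on the image of $H$, and says whether $-1\in H$. Bob rejects if one of the functionals is nonzero on the image of $g$. This never happens if $g\in\pm H$, and it happens with probability $3/4$ otherwise.

It remains to answer correctly when $g\in\pm H$. If $-1\in H$, Bob accepts. If $-1\notin H$, then $H$ is a stabilizer group, since the elements of $i\Pc$ have square $-1$. Alice extends $H$ to some $S\in\Stab_n$. For $g\in\pm H$ we have $g\in H$ if and only if $g\in S$, so the protocol of Theorem \ref{trade} decides membership. The total number of bits is
\[
 \frac{(n-q)(n+3q)}4+O(n)\le n(n-q)+O(n).
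\]
For $q=0$ the left side is $n^2/4+O(n)$. Both assertions follow.
\end{proof}

\begin{rem}
The prime $2$ is essential in this example. In a $p$-group of nilpotency class less than $p$, the Lazard correspondence turns every subgroup into an additive subgroup of a Lie ring of the same order. The protocol of \cite{ALRT} for normal subgroups then gives $R^1=O(\log|G|)$. This applies to the Heisenberg groups over $\F_p$ for odd $p$.
\end{rem}

\subsection{The symmetric groups}
A protocol for $\MEMB_G$ also solves the membership problem of every subgroup of $G$. It solves that of every quotient as well, because the players can pass to preimages. We combine this observation with Pyber's theorem \cite{Pyb} that $\Sym(N)$ has at most $2^{CN^2}$ subgroups.

\begin{cor}
We have $R^1(\MEMB_{\Sym(N)})=\Theta(N^2)$. The lower bound remains valid if Alice may send $N/16$ qubits in addition.
\end{cor}

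\begin{proof}
For the upper bound Alice names her subgroup. For the lower bound let $n=\lfloor N/8\rfloor$. The one-qubit Pauli group $G_1$ acts faithfully on the eight vectors $i^ke_j$, where $0\le k<4$ and $j\in\{0,1\}$. Thus $G_1^n$ embeds in $\Sym(N)$. The tensor product is a homomorphism from $G_1^n$ onto $G_n$, so Corollary \ref{pauli} applies.
\end{proof}

\section{Classical simulation of quantum messages and circuits}

\subsection{Quantum messages}
Aaronson's theorem \cite{Aar} states that $R^1(f)=O(M\,Q^1(f))$ for every partial or total Boolean function $f$, where $M$ is the length of Bob's input. The ratio $R^1/Q^1$ for the hidden matching function of \cite{GKKRW} is $\sqrt M$ up to logarithmic factors. Corollary \ref{pauli} gives a ratio of order $M$ with $Q^1$ of order $M$. Larger values of $Q^1$ are reached by taking direct sums.

\begin{cor}
Let $n$ be large and $1\le k\le2^n$. There is a total Boolean function $f$ for which Bob's input has length $M=\Theta(n)$, and
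\[
 Q^1(f)=\Theta(kM),\qquad R^1(f)=\Theta(kM^2).
\]
\end{cor}

\begin{proof}
Alice holds subgroups $H_1,\dots,H_k$ of $G_n$. Bob holds an index $j$ and an element $g\in G_n$, and must decide whether $g\in H_j$. Sending the quantum message for every $H_j$ shows that $Q^1(f)=O(kn)$. By Aaronson's theorem it is now enough to prove $R^1(f)=\Omega(kn^2)$.

Give Alice independent uniform groups $S_1,\dots,S_k\in\Stab_n$. Give Bob a uniform index $j$ and a uniform element of $S_j\cup(-S_j)$. As in the proof of Theorem \ref{trade}, a protocol with $c$ bits yields a message $x=x(S_1,\dots,S_k)$ and real-valued decoders $s_{x,j}$ such that
\[
 \E\,\frac1k\sum_{j=1}^ks_{x,j}[S_j]\ge\frac13 .
\]
With probability at least $1/6$ the average over $j$ is at least $1/6$. In that case at least $k/12$ of its terms are at least $1/12$. For each fixed string $x$, independence and Theorem \ref{dev} with $q=0$ bound the probability of the latter event by $2^k2^{-(n^2/4-Cn)k/12}$. A union bound over $x$ gives
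\[
 c\ge\frac k{12}\Big(\frac{n^2}4-Cn\Big)-k-\log6 .\qedhere
\]
\end{proof}

\subsection{Clifford circuits}
The Gottesman--Knill algorithm follows a Clifford circuit with $O(n^2)$ bits of memory; see \cite{AG}. Consider any algorithm which reads such a circuit once, gate by gate. It keeps $c$ bits and $q\le n$ qubits from one gate to the next, and its computation is otherwise unrestricted. The circuit acts on the all-zero state, and the first qubit is measured at the end.

\begin{cor}
Suppose that the algorithm predicts the result of this measurement with probability at least $2/3$ whenever the result is deterministic. Then
\[
 c\ge\frac{n^2-q^2}4-Cn .
\]
\end{cor}

\begin{proof}
We construct a protocol for $\SIGN_n$. Alice runs the algorithm on a circuit which prepares the state fixed by $S$, padded to a length independent of $S$. She sends the memory to Bob. If $g=\pm1$, Bob knows the answer. Otherwise there is a Clifford unitary $U$ with $UgU^*=Z\otimes I\otimes\cdots\otimes I$, and Bob continues the run on a circuit for $U$. The final measurement is deterministic, and its result tells whether $g\in S$. Theorem \ref{trade} with $\eps=1/3$ gives the bound.
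\end{proof}

\end{document}
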